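# A Matching Converse for Low Noise Interactive Quantum Communication over Large Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung, Nayak, Shayeghi, Touchette, Yao and Yu showed that an alternating quantum protocol with $n$ messages over an alphabet of size $\mathrm{poly}(n)$ can be protected against an $\epsilon$ fraction of errors with $n(1+O(\sqrt\epsilon))$ uses of a channel over the same alphabet. They conjectured that the $\sqrt\epsilon$ term is optimal. We prove this conjecture: for every alphabet of size at least $\mathrm{poly}(1/\epsilon)$, an explicit protocol requires $n(1+\Omega(\sqrt\epsilon))$ uses. The bound holds already for depolarizing noise, and against parties with unlimited entanglement and computation. It is also a strong converse, since with fewer uses the success probability tends to zero.

## 1 Introduction

### 1.1 Motivation

**The main question.** Alice and Bob have a protocol in which they pass a $d$-dimensional quantum register back and forth $n$ times. Their channel carries registers of the same dimension and corrupts an $\epsilon$ fraction of them. How many channel uses $N$ do they need? The ratio $n/N$ is the *rate* of the simulation.

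**Comparison with channel coding.** For one-way transmission over the depolarizing channel with $d\ge 1/\epsilon$, hashing gives rate $1-O(\epsilon)$ [BDSW96]. For interactive protocols the best known rate is $1-O(\sqrt\epsilon)$ [LNS+21]. The square root comes from a trade-off. Checking for errors every $r$ messages costs a fraction $1/r$ of the communication, and each error wastes about $r$ messages. We ask whether every simulation faces this trade-off.

### 1.2 Fundamental difficulties in proving a quantum converse

**One bit is small compared with a message.** A constant number of check bits per message would expose errors almost at once. A converse must exclude them, although entropic estimates usually lose terms proportional to $\log d$.

**There is no transcript.** The parties may forget what they have learned, and the number of completed steps may be in superposition.

**Weak checks might add coherently.** A check performed with amplitude $\theta$ costs only $\theta^2$. Interaction-free measurement [KWH+95] suggests that $1/\theta$ such checks might detect an error, which would give overhead $\epsilon^{2/3}$. A hybrid argument that adds distances message by message does not rule this out.

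### 1.3 Prior classical and quantum work

**Classical results.** Interactive coding began with Schulman [Sch96]. Kol and Raz [KR13] used pointer chasing to prove a rate loss of $\Omega(\sqrt{H(\epsilon)})$ for protocols with a non-alternating order of speaking. For arbitrary orders the rate is bounded away from 1 [EKPS23]. For alternating protocols, Haeupler [Hae14] achieved rate $1-O(\sqrt\epsilon)$ against oblivious noise, and conjectured its optimality on the basis of the trade-off above.

**Quantum results.** Brassard et al. [BNT+19] obtained a positive rate. Leung et al. [LNS+18, LNS+21] obtained a rate tending to 1. Theorem 1.1 of [LNS+21] states that, when $\log d=\Theta(\log n)$, every alternating $n$-message protocol on arbitrary quantum inputs has a simulation with $n(1+\Theta(\sqrt\epsilon))$ messages. It fails with probability at most $2^{-\Theta(n\epsilon)}$ against adversarial error rate $\epsilon$. Both papers conjecture that this overhead is optimal. We know of no earlier converse of order $\sqrt\epsilon$ in their model.

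### 1.4 Results and overview of techniques

As in [LNS+21], simulations are alternating and use the same alphabet as the original protocol.

**Theorem 1.1.** *There are absolute constants $c,C>0$ with the following property. Let $0<\epsilon\le1/2$, let $d\ge\epsilon^{-C}$, and let $n\ge C/\epsilon$ be even. There is an alternating protocol $\Pi_{n,d}$, with $n$ messages of dimension $d$ and a classical output, such that every simulation with*
$$N\le n(1+c\sqrt\epsilon)$$
*uses of the depolarizing channel of parameter $\epsilon$ gives the correct output, on some input, with probability at most $1/64$. This holds with unlimited shared entanglement, and the bound on the probability tends to $0$ as $\epsilon n\to\infty$.*

**Corollary 1.2.** *After adjusting $c$ and $C$, every simulation of $\Pi_{n,d}$ with error at most $1/2$ against adversarial error rate $\epsilon$ uses more than $n(1+c\sqrt\epsilon)$ messages. Hence, for fixed small $\epsilon$ and $\log d=\Theta(\log n)$, the optimal rate is $1-\Theta(\sqrt\epsilon)$.*

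*Proof.* By Markov's inequality, depolarizing noise of parameter $\epsilon/2$ hits at most $\epsilon N$ messages with probability at least $1/2$. The simulation would therefore succeed against this noise with probability at least $1/4$. The matching upper bound is the theorem of [LNS+21] quoted above. ∎

The hard protocol is pointer chasing with superdense coding. We define a potential that measures how far the parties lag behind the noiseless schedule. If the lag hardly grows during a stretch of $\Theta(1/\sqrt\epsilon)$ messages, then those messages are completely filled with pointers. After one error, the parties go on exchanging pointers that are off the true path and make no progress. Section 3 carries this out for protocols that are short compared with $d$. Section 4 removes the restriction on length.

## 2 Preliminaries

We use Uhlmann's theorem, standard properties of the relative entropy $D$, and the duality for state discrimination; see [Wat18]. Throughout, $q=d^2$.

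### 2.1 Communication model

The parties exchange a $d$-dimensional register $M$, with Alice sending first. *Time $s$* is the moment after message $s$ arrives. The *holder* of $M$ is Alice at even times and Bob at odd times. A party's *lab* consists of all the registers it holds, including as many unused ancillas as needed.

The depolarizing channel applies to each message, independently with probability $\epsilon$, a uniformly random one of the $q$ generalized Pauli operators. We purify all local operations. Fixing the errors gives a unitary evolution, which we call a *run*.

We use one symbol for a vector and for its images at later times in a run. Vectors need not be normalized, and *weight* means unnormalized probability. Statements made for one party also hold with the roles exchanged.

### 2.2 Pointer chasing

Consider the tree whose vertices at level $k$ are the strings in $[q]^k$. Write $v\succeq u$ if $v$ lies in the subtree of $u$. Each vertex $v$ has a *pointer* $Z_v\in[q]$ to one of its children. Alice owns the pointers at even levels and Bob those at odd levels. Following the pointers from the root gives the *true path*.

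The input of $\Pi_{n,d}$ consists of the pointers and $n$ maximally entangled pairs of qudits. Such inputs are allowed in the model of [LNS+21]. Message $k$ carries the $k$th pointer of the true path by superdense coding [BW92]. At the end, Alice outputs the level-$n$ vertex of the true path.

Let $\alpha_v$ project onto the event that Alice's pointers at the proper ancestors of $v$ all point towards $v$. Define $\beta_v$ likewise for Bob. Then $\pi_v=\alpha_v\beta_v$ projects onto the event that $v$ is on the true path. An operator *commutes with a pointer* if it commutes with the projectors onto the values of that pointer.

We may append levels that the parties ignore, so we take the tree to be deeper than every level mentioned.

### 2.3 Hidden pointers

Let $S$ be a set of Bob's pointers and $\chi$ a vector. Let $\rho_z$ be Alice's marginal of $[Z_S=z]\chi$, where the bracket denotes a projector, and let $\rho=\sum_z\rho_z$. The set $S$ is *hidden* if $\rho_z=q^{-|S|}\rho$ for all $z$. Define
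$$\kappa_S(\chi)=\min\{\operatorname{Tr}\tau:\ \rho_z\le q^{-|S|}\tau\text{ for all }z\},\qquad \mathcal D_S(\chi)=\sum_z D(\rho_z\,\|\,q^{-|S|}\rho).$$
We call $\kappa_S$ the *leakage* of $S$. *Bob's leakage* is that of the set of all his pointers. We use four standard facts.

- **(F1)** $S$ is hidden if and only if $\chi=H\chi$ for a projector $H$ on Bob's lab with $H[Z_S=z]H=q^{-|S|}H$ for all $z$. We say that $H$ *hides* $S$. By the Schmidt decomposition, the support projector of Bob's marginal will do.
- **(F2)** $\chi$ is within squared distance $\min\{\mathcal D_S(\chi),\sum_z\|\rho_z-q^{-|S|}\rho\|_1\}$ of a vector in which $S$ is hidden. Pointers outside $S$ that have definite values keep them. This is Uhlmann's theorem, applied for each $z$.
- **(F3)** If Bob's marginal of $\chi'$ is at most $\gamma$ times that of $\chi$, then $\chi'=a\chi$ for an operator $a$ on Alice's lab with $\|a\|^2\le\gamma$.
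- **(F4)** An operator $a$ on Alice's lab multiplies $\kappa_S$ by at most $\|a\|^2$. The leakage of a sum of $g$ vectors is at most $g$ times the sum of their leakages.

A vector $\chi$ is *$k$-fresh for Bob* if, for each $v\in[q]^k$, his pointers in the subtree of $v$ are hidden in $\pi_v\chi$. It is *$k$-fresh* if this holds for both parties. Freshness at level $k$ implies freshness at larger levels. If $\chi$ is within $\delta_A$ and $\delta_B$ of the two one-sided conditions, then applying both projectors of (F1) shows that it is within $\delta_A+\delta_B$ of a $k$-fresh vector.

From now on, a *protocol* starts in any $0$-fresh unit vector $\psi$, and its unitaries commute with the pointers. A simulation of $\Pi_{n,d}$ on uniformly random pointers has this form: put the pointers in uniform superposition and let the parties work on copies.

**Lemma 2.1 (random access; cf. [Nay99]).** *For each label $x$, let $\omega_x$ be a vector, let $S_{x,1},S_{x,2},\dots$ be disjoint subsets of a set $S_x$ of Bob's pointers, and let $a_{x,i}$ be contractions on Alice's lab. If $g=\sum_x\|\omega_x\|^2$ and $\sum_x\kappa_{S_x}(\omega_x)\le\kappa$, then*
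$$\sum_{x,i}\mathcal D_{S_{x,i}}(a_{x,i}\omega_x)\le g\ln(\kappa/g).$$

*Proof.* Complete $a_{x,i}$ to an instrument. Each branch contributes a nonnegative amount, so data processing lets us remove $a_{x,i}$. Strong subadditivity bounds the sum over $i$ by $\mathcal D_{S_x}(\omega_x)$.

This quantity can only grow if we replace $\rho$ by the optimal $\tau$, rescaled to the same trace. By operator monotonicity of the logarithm, it is then at most $\|\omega_x\|^2\ln(\kappa_{S_x}(\omega_x)/\|\omega_x\|^2)$. Sum over $x$ using concavity. ∎

### 2.4 Solo runs

Consider a stretch of consecutive messages, and give the parties a maximally entangled pair $\phi$ for each one. The receiver uses one half in place of the incoming message. The sender applies $d\langle\phi|$ to the outgoing message and the other half. Together these operations implement the identity wire.

Let $\Omega$ be the starting vector tensored with these pairs. The real evolution is then $V_AV_B\Omega$. The linear map $V_A$ acts on Alice's side, commutes with her pointers, and satisfies $\|V_A\|^2\le q^p$ if she sends $p$ messages.

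We call $V_B\Omega$ Bob's *solo run*. In it he receives halves of fresh pairs, and his own messages are stored unread on Alice's side. Thus $\|V_B\Omega\|=\|\Omega\|$. If his starting marginal is $\rho$, his final marginal is $\mathcal N(\rho)$, where the channel $\mathcal N$ feeds him maximally mixed messages and discards his replies. The bound on $V_A$ gives the following form of the estimate in [NS06]:
$$\text{Bob's real marginal}\ \le\ q^p\,\mathcal N(\rho).\tag{1}$$
In particular, sending $p$ messages multiplies the sender's leakage by at most $q^p$.

A measurement *predicts $m$ pointers of $S$ with weight $w$* if each outcome either aborts or names $m$ distinct members of $S$ and values for them, and $w$ is the weight with which all $m$ values are right. The next lemma is related in spirit to the rigidity of superdense coding [NY23].

**Lemma 2.2 (rigidity).** *Suppose Alice sends $m$ messages and $H$ hides a set $S$ of her pointers. Put $X=(HV_A^\dagger V_AH)^{1/2}$. Let $\Omega'=H\Omega'$ satisfy $\|V_A\Omega'\|=\|\Omega'\|$. If a measurement of $V_A\Omega'$ outside Alice's side predicts $m$ pointers of $S$ with weight $\|\Omega'\|^2-\delta$, then $\|X\Omega'-\Omega'\|^2\le2\delta$.*

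*Proof.* Let $Q_o$ be the measurement operators, and let $E_o$ project onto the values named by outcome $o$. Since $E_o$ commutes with $V_A$,
$$HV_A^\dagger E_oV_AH\le q^mHE_oH=H.$$
So $Y=\sum_oHV_A^\dagger E_oV_AH\otimes Q_o$ satisfies both $Y\le\mathbb 1$ and $Y\le X^2$. The square root is operator monotone, so $X\ge\sqrt Y\ge Y$. Hence $\langle\Omega'|X|\Omega'\rangle\ge\|\Omega'\|^2-\delta$, while $\|X\Omega'\|=\|\Omega'\|$. ∎

### 2.5 Splitting a state

A party who cannot narrow down the current vertex cannot have revealed much about its subtree. This is the idea behind the privacy trade-off of [JRS02]. The version below uses the lemma of Datta and Renner [DR09] in the geometric-mean form of [RLD25].

**Lemma 2.3.** *Let $\chi$ have squared norm $g$, let Bob's leakage be at most $\kappa$, and let $k,\lambda\ge1$. There are projectors $Q_v\le\beta_v$ on Bob's lab, for $v\in[q]^k$, and a vector $\Phi$, with the following properties.*

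*(a) $\|\chi-\Phi\|\le\|\Lambda\chi\|$, where $\Lambda$ is the projector $\sum_v\alpha_vQ_v$.*

*(b) For $r<k$ and $u\in[q]^r$, let $C_u$ be the spectral projector of $\sum_{v\succeq u}Q_v$ for $[0,\lambda]$. Then $\|\chi-\sum_uC_u\pi_u\chi\|^2\le g/\sqrt\lambda$.*

*(c) $\Phi$ is within squared distance $g\ln(q\kappa/g)/\sqrt\lambda$ of a vector that is $k$-fresh for Bob. If Bob is the holder, this also holds after his next message.*

*(d) Each party's leakage in $\Phi$ is at most $q^{2k}$ times that in $\chi$.*

*Proof.* Let $\rho$ and $\rho_v$ be Bob's marginals of $\chi$ and $\pi_v\chi$, and put $\sigma_v=\beta_v\rho\beta_v/\sqrt\lambda$. Let $Q_v$ project onto the positive eigenspace of $\rho_v-\sigma_v$, and put $\tau_v=\sigma_v+(\rho_v-\sigma_v)_+$. Then $\tau_v\ge\rho_v$ and $\tau_v\ge\sigma_v$. On the support of $\tau_v$, define
$$G_v=\tau_v^{-1/2}\big(\tau_v^{1/2}\sigma_v\tau_v^{1/2}\big)^{1/2}\tau_v^{-1/2}.$$
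We have $0\le G_v\le\mathbb 1$ and $G_v\tau_vG_v=\sigma_v$. Let $\Phi=\sum_v\phi_v$ with $\phi_v=G_v\pi_v\chi$. Part (a) follows from
$$\|\pi_v\chi-\phi_v\|^2=\operatorname{Tr}(\mathbb 1-G_v)^2\rho_v\le\operatorname{Tr}(\mathbb 1-G_v^2)\tau_v=\operatorname{Tr}(\rho_v-\sigma_v)_+\le\operatorname{Tr}Q_v\rho_v.$$

For (b), note that $\sum_v\operatorname{Tr}Q_v\rho=\sqrt\lambda\sum_v\operatorname{Tr}Q_v\sigma_v\le g\sqrt\lambda$. Also $C_u$ commutes with $\pi_u$, and $\mathbb 1-C_u\le\lambda^{-1}\sum_{v\succeq u}Q_v$.

Bob's marginal of $\phi_v$ is at most $\sigma_v$. By (F3), $\phi_v=a_v\beta_v\chi$, where $a_v$ acts on Alice's lab and $\|a_v\|^2\le1/\sqrt\lambda$. The two expressions for $\phi_v$, together with (F4), give (d).

For (c), split $\chi=\sum_y\chi_y$ according to the values $y$ of Bob's pointers at levels less than $k$. The leakages of his remaining pointers in the $\chi_y$ sum to at most $\kappa$. Let $S(v)$ be his pointers in the subtree of $v$. Joint convexity and Lemma 2.1 give
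$$\sum_v\mathcal D_{S(v)}(\phi_v)\le\sum_{v,y}\mathcal D_{S(v)}(a_v\chi_y)\le g\ln(\kappa/g)/\sqrt\lambda.$$
Now apply (F2) to each $\phi_v$. If Bob sends a message, the identity $\phi_v=a_v\beta_v\chi$ persists and $\kappa$ becomes at most $q\kappa$. ∎

## 3 Converse for short protocols

### 3.1 Overview

We measure progress by the ability to put the next pointer on a short list. We decompose the state by its lag. For a component that keeps full speed, lists can be sharpened to single guesses, so Lemma 2.2 applies. We then condition on the true path. This lets us treat a superposition of lags as one vector and apply Lemma 2.2 to the pointers *off* that path.

The lemma is always applied to a whole stretch of messages at once. This is what excludes the coherent accumulation of weak checks.

### 3.2 Result

For even $T\ge J\ge0$, let $\mathrm{Slow}(T,J,a)$ be the following statement. For every protocol with $T$ messages over the depolarizing channel, one can choose in each run a $(T-J)$-fresh vector $\Phi$ at time $T$ so that $\mathbb E\|\psi-\Phi\|^2\le a^2$.

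**Theorem 3.1.** *For every $a>0$ there are $c_0\in(0,1]$ and $C_0$ such that $\mathrm{Slow}(T,J,a)$ holds whenever $\epsilon\le1/2$, $T\ge C_0/\epsilon$, $d\ge T^{C_0}$ and $J\le c_0\sqrt\epsilon\,T$.*

### 3.3 Framework

Suppose the theorem fails for some $a$. Then there is a sequence of counterexamples with
$$\epsilon T\to\infty,\qquad \ln d/\ln T\to\infty,\qquad J=o(\sqrt\epsilon\,T).$$
All asymptotic notation in this section refers to this sequence. Put $\lambda=\exp\sqrt{\ln d\,\ln T}$, so that $\lambda=d^{o(1)}$ and $T\ln d=\lambda^{o(1)}$.

A quantity is *negligible* if it is at most $T^{O(1)}\lambda^{-\Omega(1)}$. We omit negligible terms from equalities and inequalities. This is harmless because their bounds are uniform over runs, only $T^{O(1)}$ of them are added, and roots are taken a bounded number of times.

A vector is *tame* if its norm is $T^{O(1)}$ and both parties' leakages are $q^{O(T)}$. By (1), $\psi$ is tame at all times. All levels below are $O(T)$, so for tame vectors the errors in Lemma 2.3(b) and (c) are negligible.

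**List tests.** Let $k\equiv s\pmod 2$. A *list test at $(s,k)$* is an operator
$$\Gamma=\sum_{v\in[q]^k}\pi_vQ_v\pi_v,$$
where $0\le Q_v\le\mathbb 1$ acts on the holder's lab at time $s$, and the $Q_v$ of the children of any one vertex sum to at most $\lambda\mathbb 1$. The *lag* of the test is $s-k$. Define the seminorm
$$\ell_{s,k}(\chi)=\max_\Gamma\|\Gamma^{1/2}\chi\|.$$

**Lemma 3.2.** *Let $\chi$ be tame at time $s$, and let $\Phi$ be given by Lemma 2.3 for the holder at level $k\equiv s \pmod 2$. Then $\Phi$ is tame and $\|\chi-\Phi\|\le\ell_{s,k}(\chi)$. In every continuation of the run, if $s'>s$ and $s'-k'\le s-k$, then*
$$\ell_{s',k'}(\Phi)=0\qquad\text{and}\qquad\ell_{s',k'}(\chi)\le\ell_{s,k}(\chi).$$
*If $\ell_{s,k}(\chi)$ is negligible, then at times $s+1$ and $s+2$ the vector $\chi$ is negligibly far from being $k$-fresh for the owner of level $k$.*

*Proof.* Say Bob is the holder. Take $r=k-1$ in Lemma 2.3(b). The operators $C_uQ_vC_u$, where $u$ is the parent of $v$, form a list test. So $\|\chi-\Phi\|\le\|\Lambda\chi\|\le\ell_{s,k}(\chi)$. Tameness follows from part (d).

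By part (c), $\Phi$ is negligibly far from $k$-fresh for Bob at time $s+1$. Alice's next message preserves this, which proves the last claim.

A list test for a hidden pointer accepts at most a fraction $\lambda/q$ of the weight. Hence $\ell_{s+1,k'}(\Phi)=0$ and $\ell_{s+1,k'}(\chi)\le\ell_{s,k}(\chi)$ for $k'\ge k+1$. Applying this one-step inequality repeatedly to the tame vector $\Phi$ gives the claim for all $s'$. ∎

**The potential.** Put $m=\lceil\epsilon^{-1/2}\rceil$ and $\mathcal J=\{-2m,-2m+2,\dots,J+2m-2\}$. In a given run, define
$$L_s^j=\ell_{s,s-j}(\psi)^2,\qquad\Psi_s=\sum_{j\in\mathcal J}L_s^j.$$
Informally, $L_s^j$ is the probability that the lag is at most $j$. By Lemma 3.2 it is nonincreasing in $s$. It vanishes for $j<0$, because the initial state is $0$-fresh. Moreover,
$$0\le\Psi_s\le|\mathcal J|=o(\sqrt\epsilon\,T).$$
We set $\eta=\big(|\mathcal J|/(\sqrt\epsilon\,T)\big)^{1/2}=o(1)$.

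### 3.4 Analysis

The main step is the following lemma.

**Lemma 3.3.** *Fix a constant $\theta>0$. Let $t\in[T/4,T/2]$ be even, and put $t_0=t-2m-6$ and $t_1=t+4m+3$. Fix the errors up to time $t_0$. Suppose that $L^J_{t_0}\ge\theta$, and that $\Psi_{t_0}-\Psi_{t_1}\le\eta$ if no further error occurs. If instead message $t$ alone is depolarized, then $\mathbb E[\Psi_{t_0}-\Psi_{t_1}]\ge\theta m/20$.*

#### 3.4.1 Decomposition by lag

For $j\in\mathcal J$, apply Lemma 3.2 to $\psi$ at $(t_0,t_0-j)$ and call the resulting vector $\Phi^j$. Put $\zeta^j=\psi-\Phi^j$ and $z_j=\|\zeta^j\|^2\le L^j_{t_0}$.

A superscript $e$ refers to the run in which the Pauli operator $e$ hits message $t$ and no other error occurs after $t_0$. Without a superscript, $e$ is the identity. Let $\Delta_j^e=L^j_{t_0}-L^{j,e}_{t_1}$, and let $\Gamma_s^{j,e}$ be a test attaining $L_s^{j,e}$. For $t_0<s\le t_1$ this test annihilates $\Phi^j$. Expanding the square therefore gives
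$$\|\zeta^j-\Gamma_s^{j,e}\psi\|^2\le z_j-L_s^{j,e}\le\Delta_j^e.\tag{2}$$

Let $i'<i$ and $\xi=\zeta^i-\zeta^{i'}=\Phi^{i'}-\Phi^i$. Since $\xi$ is orthogonal to $\Gamma^{i'}_{t_1}\psi$, inequality (2) gives
$$\big|\,\|\xi\|^2-(z_i-z_{i'})\big|=2\,|\mathrm{Re}\langle\xi|\zeta^{i'}\rangle|\le2\|\xi\|\sqrt{\Delta_{i'}}.\tag{3}$$
For $t_0\le s<t_1$ we also have
$$\|\xi\|\le\ell^e_{s,s-i}(\xi)+2\sqrt{\Delta_i^e}+2\sqrt{\Delta_{i'}^e}.\tag{4}$$
To see this, let $\xi'=(\Gamma^{i,e}_{t_1}-\Gamma^{i',e}_{t_1})\psi$. By (2), it is within $\sqrt{\Delta_i^e}+\sqrt{\Delta^e_{i'}}$ of $\xi$. Lemma 3.2 gives a vector $\Phi$ within $\ell^e_{s,s-i}(\xi)$ of $\xi$ that both tests annihilate. Thus $\|\xi'\|\le\|\xi'-\Phi\|$, and (4) follows from the triangle inequality.

For even $i$ with $0\le i\le J+2m-2$, put $b_i=z_i-z_{i-2m}$. Call $i$ *good* if
$$b_i\ge T^{-2}\qquad\text{and}\qquad\sum_{i-2m\le j\le i}\Delta_j\le\sqrt\eta\,b_i.$$
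We have $z_j=0$ for $j<0$. For $j\ge J$, the test $\Gamma^J_{t_1}$ annihilates $\Phi^j$, so $z_j\ge L^J_{t_1}\ge\theta-\eta$. Telescoping gives $\sum_ib_i\ge(\theta-\eta)m$. The indices that are not good contribute at most $1/T+(m+1)\sqrt\eta$. Hence
$$\sum_{i\text{ good}}b_i\ge(\theta-o(1))\,m.\tag{5}$$

Fix a good $i$, and set
$$r=t-i-4,\qquad K=t-i+2m,\qquad h=K+2m,\qquad\mathcal I=\{i-2m+2,\,i-2m+4,\dots,i\}.$$
For $j\in\mathcal I$, put $k_j=t-j$, which lies in $[r+4,K-2]$. Define
$$F_j=\frac{\zeta^j-\zeta^{j-2}}{\sqrt{b_i}},\qquad\chi=\sum_{j\in\mathcal I}F_j=\frac{\zeta^i-\zeta^{i-2m}}{\sqrt{b_i}}.$$
By (3) and Cauchy–Schwarz, both $\|\chi\|^2$ and $\sum_j\|F_j\|^2$ equal $1+o(1)$. Each $F_j$ is tame, and after time $t_0$ it is annihilated by all tests of lag less than $j$.

Call $j\in\mathcal I$ *steady* if
$$\|F_j\|\ge1/T\qquad\text{and}\qquad\ell_{t_1-1,\,t_1-1-j}(F_j)\ge(1-\eta^{1/8})\|F_j\|.$$
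By (4), the other $F_j$ have total squared norm at most $16\eta^{1/4}+m/T^2=o(1)$.

#### 3.4.2 A single steady component

Fix a steady $j$ and let $F=F_j/\|F_j\|$. If $r-1\le k\le h+2$, then $t_0+3\le k+j\le t_1-1$. For these $k$, Lemma 3.2 gives two facts:

- $\ell_{k+j,k}(F)=1-o(1)$.
- At time $k+j$ we may replace $F$, at negligible cost, by a vector that is exactly $k$-fresh for the holder.

A *decoder for level $k\ge r$* is a family of operators $Q_v\ge0$ on one lab, indexed by $v\in[q]^k$. For each $u\in[q]^r$ we require $\sum_{v\succeq u}Q_v\le\mathbb 1$. We also require these $Q_v$ to commute with the pointers of the proper ancestors of $u$, and with the pointers in the subtree of $u$ at levels less than $h$. The *success operator* of the decoder is $R=\sum_v\pi_vQ_v$.

**Lemma 3.4.** *For $r\le k\le h-2$, each party has at time $k+j$ a decoder for level $k$ with $\langle F|R|F\rangle=1-o(1)$.*

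*Proof.* We first construct decoders for levels $h$ and $h+1$, and then move them back in time.

*Step 1: from a list to a single guess.* Let $k\in\{h,h+1\}$ and $s=k+j$. Say Bob is the holder at time $s$. Let $r'\in\{r-1,r\}$ have the parity of $k$.

Apply Lemma 2.3 to $F$ for Alice, at time $s-1$ and level $k-1$. Denote her projectors by $Q_w$, and take the $C_u$ at level $r'$. Part (a), Lemma 3.2 and steadiness give $\|\Lambda F\|=1-o(1)$. Now make $F$ exactly $r'$-fresh for Bob at time $r'+j$.

For $u\in[q]^{r'}$, let $y$ range over the values of Bob's pointers in the subtree of $u$ at levels less than $k$, and let $[y]$ be the corresponding projector. Let $\Lambda_{u,y}$ be the sum of $Q_w$ over the $w\succeq u$ consistent with $y$. This is a projector on Alice's lab, since the corresponding $\alpha_w$ are orthogonal. Put
$$F_{u,y}=\Lambda_{u,y}\,C_u\,[y]\,\pi_uF.$$
These vectors are orthogonal, and their sum $\Lambda\sum_uC_u\pi_uF$ is within $o(1)$ of $F$.

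Bob sends $p=(k-r')/2$ messages between times $r'+j$ and $s-1$, and $\mathbb E_y\Lambda_{u,y}=q^{-p}\sum_{w\succeq u}Q_w$. Let $\rho_u$ be Alice's marginal of $\pi_uF$ at time $r'+j$. By (1), the leakages of Bob's remaining pointers in the subtree of $u$, summed over the vectors $F_{u,y}$, are at most
$$\sum_uq^p\,\mathbb E_y\operatorname{Tr}\big[\Lambda_{u,y}C_u\mathcal N(\rho_u)C_u\big]\le\lambda.$$
At time $s+1$ this sum is at most $q\lambda$.

Fix $u$ and $y$. At time $s$, let $\rho_v$ be Bob's marginal of $\pi_vF_{u,y}$ for $v\in[q]^k$. Then $\rho=\sum_v\rho_v$ is his marginal of $F_{u,y}$. By duality, his optimal weight for guessing $v$ equals $\operatorname{Tr}\sigma$ for some $\sigma$ with $\sigma\ge\rho_v$ for all $v$. Let $g$ be the sum of these optimal weights over $u$ and $y$.

Write $A:B=(A^{-1}+B^{-1})^{-1}$ for the parallel sum, extended to singular positive operators by the usual limit. It is monotone in both arguments and is at most each of them. Put $\sigma'=(1+1/\lambda)(\sigma:\lambda\rho)$. Then
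$$\rho_v\le\sigma',\qquad\sigma'\le(1+1/\lambda)\sigma,\qquad\sigma'\le(\lambda+1)\rho.$$
Let $\omega_{u,y}$ purify $\sigma'$. By (F3), $\omega_{u,y}=aF_{u,y}$ with $\|a\|^2\le\lambda+1$, and $\pi_vF_{u,y}=a_v\omega_{u,y}$ with $\|a_v\|\le1$. These operators act on Alice's lab, so both relations persist at time $s+1$. At that time, Lemma 2.1 with $\kappa=q\lambda(\lambda+1)$ gives
$$\sum_{u,y,v}\mathcal D_{\{v\}}(\pi_vF_{u,y})\le(1+o(1))\,g\ln q+1.$$

The left side is a relative entropy between two block-diagonal operators of trace $1-o(1)$. The test attaining $\ell_{s+1,k+1}(F)$ accepts the first with weight $1-o(1)$ and the second with weight $O(\lambda/q)$. By data processing, the left side is at least $(1-o(1))\ln q$. Hence $g=1-o(1)$. The optimal measurements, controlled on $y$ and restricted to the range of $\beta_u$, form Bob's decoder for level $k$.

*Step 2: moving back in time.* Let $r\le k<h$, and say Alice is the holder at time $k+j$. Make $F$ exactly $k$-fresh for her at that time, and let $\rho_v$ be Bob's marginal of $\pi_vF$ for $v\in[q]^k$. Let $\{Q_w\}$ be Bob's decoder from Step 1, and let $k'$ be its level.

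Alice sends $p=(k'-k+1)/2$ messages before that decoder is applied. The path from $v$ to $w\succeq v$ fixes exactly $p$ of her pointers. By freshness and (1), Bob's final marginal of $\alpha_w\pi_vF$ is at most $\mathcal N(\rho_v)$. So the operators $\mathcal N^\dagger(\sum_{w\succeq v}Q_w)$ guess $v$ with weight $1-o(1)$. They form a decoder, because $\mathcal N^\dagger$ is unital and preserves commutation with pointers.

This handles the party who is not the holder. For $k\le h-2$, the holder can apply the next unitary, use the decoder just constructed for level $k+1$, and delete the last symbol. ∎

For $P\in[q]^K$, let $S_A(P)$ consist of Alice's pointers at levels less than $h$ in the subtree of the level-$(r+1)$ ancestor of $P$, excluding those at proper ancestors of $P$. Define $S_B(P)$ likewise.

A vector $\xi$ of norm $1+o(1)$ is *vulnerable* if the following two conditions hold for Alice at time $t-1$, and their analogues hold for Bob at time $t$.

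- **(A)** Let $\rho_{P,z}$ be Bob's marginal of $[Z_{S_A(P)}=z]\pi_P\xi$, and let $\rho_P=\sum_z\rho_{P,z}$. Then $\sum_{P,z}\|\rho_{P,z}-q^{-|S_A(P)|}\rho_P\|_1=o(1)$.
- **(B)** Let Alice make a solo run of $2m$ messages, starting from $\pi_P\xi$. Then a measurement outside her lab, depending on $P$, predicts $m$ pointers of $S_A(P)$, and the weights sum over $P$ to $1-o(1)$.

Condition (B) depends only on Alice's marginals of the vectors $\pi_P\xi$. By Uhlmann's theorem, it survives changes of total trace norm $o(1)$ in these marginals. It also passes to mixtures, since a purification of a mixture can record which term occurred.

**Lemma 3.5.** *The vector $F$ is vulnerable.*

*Proof.* We treat Alice and put $k=k_j-1$. For Bob, increase $k$, the starting level $r$, and all times by one.

(A) Make $F$ exactly $r$-fresh for Alice at time $r+j$. She sends $p=(k+1-r)/2$ messages from then until time $t-1$. For $u\in[q]^r$, let $S(u)$ be all her pointers in the subtree of $u$. By (1), Bob's marginal of $[Z_{S(u)}=x]\pi_uF$ at time $t-1$ is at most $q^{p-|S(u)|}\sigma_u$. Here $\sigma_u$ does not depend on $x$, and $\sum_u\operatorname{Tr}\sigma_u=1$.

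Let $\{Q_w\}$ be Bob's decoder for level $k$. The vector $F^*=\sum_w\pi_wQ_w^{1/2}F$ is within $o(1)$ of $F$. If $P\succeq w\succeq u$ and $x$ is consistent with $P$, then Bob's marginal of $[Z_{S(u)}=x]\pi_PF^*$ is at most
$$\tau_P=q^{p-|S(u)|}\,\beta_PQ_w^{1/2}\sigma_uQ_w^{1/2}\beta_P.$$

Exactly $q^{|S(u)|-p}$ values of $x$ are consistent with $w$. For each of them, the $\beta_P$ of the consistent $P\succeq w$ are orthogonal. So the sum of $\operatorname{Tr}\tau_P$ over consistent pairs $(P,x)$ is at most $\sum_u\sum_{w\succeq u}\operatorname{Tr}Q_w\sigma_u\le1$.

The marginals themselves have total trace $1-o(1)$. They therefore differ from the $\tau_P$ by $o(1)$ in total trace norm. Since $\tau_P$ does not depend on $x$, summing over the pointers outside $S_A(P)$ gives (A).

(B) Make $F$ exactly $k$-fresh for Bob at time $t-1$, and let $\rho_v$ be Alice's marginal of $\pi_vF$ for $v\in[q]^k$. Bob sends $m$ messages from then until time $t+2m-2$. At that time, Alice's decoder for level $k+2m-1$ predicts $m$ of his pointers in the subtree of $v$.

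Apply Lemma 2.2 to Bob for each $v$, with $\Omega'=V_A\Omega$. Alice has the same marginal in $V_B\Omega'$ as in $X\Omega'$. So her real and solo marginals differ by $o(1)$ in trace norm, summed over $v$. This remains true at time $t+2m-1$.

At that time in the real run, Bob's decoder for level $k+2m$ finds a vertex $w\succeq v$ consistent with Alice's pointers. Let $\omega_v$ purify her solo marginal $\mathcal N(\rho_v)$. By Uhlmann's theorem, measurements on the purifying systems of the $\omega_v$ also find such a $w$, with total weight $1-o(1)$.

Now let $P\succeq v$, and let $b$ be the number of Bob's pointers on the path from $v$ to $P$. By freshness, $q^{-b/2}\alpha_P\omega_v$ purifies Alice's marginal in the solo run from $\pi_PF$. We use the same measurement on this vector.

For fixed values of Alice's pointers, the numbers $q^{-b}\alpha_P$ form a probability distribution on $P\succeq v$ whose first step is uniform. So $w$ and $P$ take the same first step from $v$ with total weight at most $1/q$. Otherwise the path from $v$ to $w$ specifies $m$ pointers of $S_A(P)$. ∎

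#### 3.4.3 Superpositions of lags

**Lemma 3.6.** *The vector $\chi$ is vulnerable.*

*Proof.* At time $t$, write Alice's lab as $AM$ and Bob's as $B$. For each steady $j$, Lemma 3.4 gives a decoder on $A$ for level $k_j-1$ and a decoder on $B$ for level $k_j$. Let $R_j^A$ and $R_j^B$ be their success operators. Put $F_j'=R_j^AR_j^BF_j$ and $\chi'=\sum_{j\text{ steady}}F_j'$. Then $\sum_{j\text{ steady}}\|F_j-F_j'\|^2=o(1)$.

We make two observations. First, deleting the last symbol of the guess bounds $R_j^A$ above by a list test at $(t-2,k_j-2)$. Likewise, $R_j^B$ is bounded by a list test at $(t-1,k_j-1)$. Both tests have lag $j$.

Second, let $\Gamma$ be a list test at a level at most $K$, and let $R$ belong to a decoder for a smaller level. If the decoder acts within the tester's lab, then $R\Gamma R$ is again a list test, because siblings are conjugated by the same contraction. If the decoder and the tester act on disjoint registers, then $R$ commutes with $\Gamma$.

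Together these observations give:

1. $R_j^A$ and $R_j^B$ annihilate $\Phi^{j'}$ for $j'\ge j$, and $F'_{j'}$ for $j'>j$.
2. $\Gamma_t^{j'}$ annihilates $F_j'$ for $i-2m\le j'<j$.

Let $O=\sum_P\pi_PO_P\pi_P$ with $\|O_P\|\le1$. If each $O_P$ acts on $BM$, controlled by the values of $S_A(P)$, then $O$ commutes with $R_j^A$. If each $O_P$ acts on $AM$, controlled by the values of $S_B(P)$, then $O$ commutes with $R_j^B$. In both cases, item 1 gives $\langle F'_{j'}|O|F_j'\rangle=0$ for $j'\ne j$.

These operators $O$ determine all the marginals in (A) and (B). So those marginals are the same for $\chi'$ as for the mixture of the $F_j'$. By Lemma 3.5, $\chi'$ has norm $1+o(1)$ and is vulnerable.

It remains to compare $\chi'$ with $\chi$. Put $\delta_j=(\zeta^j-\Gamma_t^j\psi)/\sqrt{b_i}$. By (2) and goodness, $\sum_{i-2m\le j\le i}\|\delta_j\|^2\le\sqrt\eta$. We have
$$\sqrt{b_i}\,(\chi-F_j)=\Phi^j-\Phi^i+\zeta^{j-2}-\zeta^{i-2m}.$$
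Items 1 and 2, followed by Cauchy–Schwarz, now give
$$\langle\chi'|\chi\rangle=\sum_j\langle F_j'|F_j\rangle+\sum_j\langle F_j'|\delta_{j-2}\rangle-\langle\chi'|\delta_{i-2m}\rangle=1+o(1).$$
Hence $\|\chi-\chi'\|=o(1)$. ∎

#### 3.4.4 The effect of one error

**Lemma 3.7.** *For a uniformly random Pauli operator $e$, we have $\mathbb E_e\,\ell^e_{t+2m,K}(\chi)^2=o(1)$.*

*Proof.* By (A), (F2) and (F1), for each $P$ there are projectors $H_A$ on $A$ and $H_B$ on $B$ that hide $S_A(P)$ and $S_B(P)$, such that at time $t$
$$\sum_P\|\pi_P\chi-H_AH_B\pi_P\chi\|^2=o(1).$$

We purify the error as follows. Eve keeps message $t$, gives Alice half of a fresh maximally entangled pair, and keeps the other half. If Eve later measures her two qudits in the Bell basis, she obtains a uniform outcome $e$ and leaves the parties in the run with error $e$.

Apply the construction of Section 2.4 to messages $t+1,\dots,t+2m$. Each party sends $m$ of them. Let $\Omega_P$ be $H_AH_B\pi_P\chi$ together with Eve's pair and the pairs for these messages. Let $X_A$ and $X_B$ be the operators of Lemma 2.2, which depend on $P$.

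The vectors $V_A\Omega_P$ and $V_B\Omega_P$ describe the two solo runs in (B), with Eve counted as part of the outside. Alice's run has one extra incoming message, which is half of an untouched pair and can be ignored. So Lemma 2.2 gives
$$\sum_P\|X_A\Omega_P-\Omega_P\|^2=o(1),\qquad\sum_P\|X_B\Omega_P-\Omega_P\|^2=o(1).$$

The real run and both solo runs preserve the norm. Hence $\Omega_P$, $X_A\Omega_P$, $X_B\Omega_P$ and $X_AX_B\Omega_P$ all have the same norm. Since $X_A$ and $X_B$ are commuting Hermitian operators, expanding the squares shows that
$$\|X_AX_B\Omega_P-\Omega_P\|=\|X_A\Omega_P-X_B\Omega_P\|.$$
It follows that
$$\sum_P\|V_AX_B\Omega_P-V_A\Omega_P\|^2=\sum_P\|X_AX_B\Omega_P-X_A\Omega_P\|^2=o(1).$$

Alice and Eve have the same joint marginal in $V_AX_B\Omega_P$ as in the real state $V_AV_B\Omega_P$. Now let Eve measure. Let $\rho_P$ be Alice's error-free marginal of $\pi_P\chi$ at time $t$. We conclude that her marginal at time $t+2m$ in the run with error $e$ is $\mathcal N(e\rho_Pe^\dagger)$, up to $o(1)$ in trace norm, summed over $P$ and averaged over $e$.

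This channel does not depend on $P$, so its adjoint turns a list test at $(t+2m,K)$ into a list test at $(t,K)$. The latter has lag $i-2m$ and therefore annihilates $\chi$. ∎

*Proof of Lemma 3.3.* For a good $i$, apply (4) with $i'=i-2m$ and $s=t+2m$. Together with Lemma 3.7, this gives
$$\mathbb E_e\big[\Delta_i^e+\Delta^e_{i-2m}\big]\ge(1-o(1))\,b_i/8.$$
All the estimates above are uniform in $i$. Sum over the good $i$ and use (5). Each index occurs at most twice, so $\mathbb E_e\sum_j\Delta_j^e\ge(\theta-o(1))m/16$. ∎

*Proof of Theorem 3.1.* We first show that $\mathbb E L^J_{T-4}\to0$. Otherwise it is at least $4\theta$ along a subsequence, for some constant $\theta>0$.

Choose $\Omega(\sqrt\epsilon\,T)$ disjoint epochs of $8m+8$ messages inside $[T/4,T/2]$, each starting at an even time. Consider an epoch starting at time $\tau$. By monotonicity, $L_\tau^J\ge2\theta$ with probability at least $\theta$. Condition on any history of errors for which this holds. There are two cases.

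- The error-free continuation lowers $\Psi$ by more than $\eta$ during the epoch. This continuation has probability $(1-\epsilon)^{8m+8}=\Omega(1)$.
- Otherwise Lemma 3.3 applies to each of the $m$ times $t=\tau+2m+6+2l$ with $0\le l<m$. Each of these is the only depolarized message of the epoch with probability $\Omega(\epsilon)$. The expected decrease of $\Psi$ is then $\Omega(\epsilon m^2)=\Omega(1)$.

So every epoch lowers $\mathbb E\Psi$ by $\Omega(\eta)$. The total decrease is $\Omega(\eta\sqrt\epsilon\,T)=\Omega(|\mathcal J|/\eta)$. This contradicts $0\le\Psi\le|\mathcal J|$.

Now apply Lemma 3.2 to $\psi$ at $(T-4,T-4-J)$. The resulting vectors satisfy $\mathbb E\|\psi-\Phi\|^2\to0$, and the tests of lag $J$ at times $T-2$ and $T-1$ annihilate $\Phi$. By the last claim of that lemma, at time $T$ the vector $\Phi$ is negligibly far from $(T-J)$-fresh for each party, and hence for both. Thus $\mathrm{Slow}(T,J,a)$ holds for the protocols late in the sequence, a contradiction. ∎

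## 4 Converse for protocols of arbitrary length

### 4.1 Overview

Theorem 3.1 requires $d$ to grow with the length. We use it once, at length $\Theta(1/\epsilon)$, and then concatenate. A segment of the protocol falls behind, except for a part of amplitude $a$, and no segment can get far ahead. A group of segments therefore falls behind unless two of them are exceptional. This squares the amplitude, as in the threshold theorem for fault tolerance [AB08].

The conventions on negligible terms from Section 3 are no longer in force.

### 4.2 Result

**Theorem 4.1.** *Let $T\ge2$, and let $g\ge2$ and $b\ge1$ be integers with $36b\le J$. Then $\mathrm{Slow}(T,J,a)$ implies*
$$\mathrm{Slow}\Big(gT,\ (g-2)J,\ \tfrac12g^2a^2+32g^2\sqrt T\,d^{-b}\Big).$$

### 4.3 Analysis

**Lemma 4.2.** *Let $p\ge0$ and $b\ge1$ be integers. Suppose $\|\chi\|^2\le\nu$ and both parties' leakages are at most $\nu q^p$. Then $\chi$ is within $8d^{-b}\sqrt{\nu(p+1)}$ of a $(2p+12b)$-fresh vector.*

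*Proof.* Apply Lemma 2.3 with $k=2p+12b$, $\lambda=q^{4b}$ and $r=0$, so that $u$ is the root. Each $\alpha_v$ fixes $k/2$ of Alice's pointers. The bound on her leakage therefore gives
$$\|\Lambda C_u\chi\|^2\le\lambda q^{-k/2}\nu q^p=\nu q^{-2b}.$$
By parts (a)–(c), the distance from $\chi$ to a vector that is $k$-fresh for Bob is at most
$$q^{-b}\sqrt\nu\,\Big(2+\sqrt{(p+1)\ln q+1}\Big)\le4d^{-b}\sqrt{\nu(p+1)}.$$
Add the same bound for Alice. ∎

Apply this lemma in the subtree of each $v\in[q]^k$, treating the pointers outside that subtree as workspace. Using (1) and (F4), we obtain two consequences.

- **(G1)** After $2p$ more messages, a $k$-fresh vector $\chi$ is within $8d^{-b}\sqrt{p+1}\,\|\chi\|$ of a $(k+2p+12b)$-fresh vector.
- **(G2)** A sum of $g$ vectors, each $k$-fresh and of norm at most $\gamma$, is within $8g\gamma d^{-b}$ of a $(k+12b)$-fresh vector.

Scalar multiples of fresh vectors are fresh. By projecting onto the line spanned by an approximation, we may always assume that it has norm at most that of the vector it approximates.

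*Proof of Theorem 4.1.* Let $\chi$ be $k$-fresh at an even time, with $k$ even. For each $v\in[q]^k$, the normalized vector $\pi_v\chi$ is a valid initial state for a protocol on the subtree of $v$. So after $T$ more messages, $\chi$ is the sum of a $(k+T-J)$-fresh *slow part* and a remainder. The remainder has root-mean-square norm at most $a\|\chi\|$ over the new noise.

By (G1) and (G2), the remainder is within $24\sqrt T\,d^{-b}\|\chi\|$ of a $(k+T+24b)$-fresh *fast part* of no larger norm. In every run, both parts have norm at most $\|\chi\|$.

Apply this splitting to $g$ consecutive segments, and discard a term as soon as it becomes fast for a second time. Noise in different segments is independent, so the discarded terms have total root-mean-square norm at most $\binom g2a^2$. We perform at most $g^2$ splittings, whose errors total at most $24g^2\sqrt T\,d^{-b}$.

The $g+1$ remaining terms are all $(gT-(g-1)J+24b)$-fresh. By (G2), their sum is within $8(g+1)d^{-b}$ of a vector that is fresh at level $gT-(g-1)J+36b\le gT-(g-2)J$. Adding the three errors proves the theorem. ∎

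*Proof of Theorem 1.1.* Take $c_0$ and $C_0$ from Theorem 3.1 with $a=2^{-6}$. Let $T_0$ be the least even integer that is at least $C_1/\epsilon$, and let $J_0$ be the largest even integer that is at most $c_0\sqrt\epsilon\,T_0$. Choose the constant $C_1\ge C_0$ so that $J_0\ge200$. Choose $C$ so that the hypotheses give $n\ge T_0$ and $d\ge\max\{T_0^{C_0},2^{18}T_0\}$.

For $i\ge0$, define
$$g_i=2^{i+2},\quad b_i=(i+1)^2,\quad a_i=2^{-2i-6},\quad T_{i+1}=g_iT_i,\quad J_{i+1}=(g_i-2)J_i.$$
Then $T_i=2^{i(i+3)/2}T_0$, and
$$J_i\ge100b_i,\qquad\sqrt{T_i}\,d^{-b_i}\le2^{-4i-18},\qquad\frac{J_i}{T_i}\ge\frac{J_0}{T_0}\prod_{l\ge1}(1-2^{-l})\ge\frac{c_0\sqrt\epsilon}{8}.$$
With these parameters, each of the two error terms in Theorem 4.1 is at most $a_{i+1}/2$. By induction, $\mathrm{Slow}(T_i,J_i,a_i)$ holds for all $i$.

Put $c=c_0/64$, and consider a simulation with at most $n(1+c\sqrt\epsilon)$ messages, run on uniformly random pointers. By adding dummy messages, we may assume that Alice speaks first, that $N$ is even, and that $0\le N-n\le c_0\sqrt\epsilon\,n/32$. Choose $i$ with $T_i\le N<T_{i+1}$, and put $g=\lfloor N/T_i\rfloor<g_i$.

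Keep only the slow part in each of the first $g$ segments of length $T_i$, and apply (G1) to the remaining messages. The final state is then within root-mean-square distance
$$g_ia_i+8\sqrt{T_i}\,d^{-b_i}\le2^{-i-4}+2^{-4i-15}$$
of an $(N-gJ_i+12b_i)$-fresh vector of norm at most 1. Moreover,
$$gJ_i-14b_i\ \ge\ \frac{gJ_i}{2}\ \ge\ \frac{NJ_i}{4T_i}\ \ge\ \frac{c_0\sqrt\epsilon\,n}{32}\ \ge\ N-n.$$
So that vector is $(n-2b_i)$-fresh. On it, a correct output requires Alice to guess $b_i$ hidden pointers of Bob, which has weight at most $q^{-b_i}$. The average success probability is therefore at most
$$\big(2^{-i-4}+2^{-4i-15}+d^{-b_i}\big)^2\le4^{-i-3}.$$
This is at most $1/64$. It tends to zero as $\epsilon n\to\infty$, because then $N/T_0\to\infty$ and so $i\to\infty$. ∎

## 5 Conclusion

The overhead $\Theta(\sqrt\epsilon)$ of [LNS+21] is optimal. Free entanglement does not reduce it, and neither does passing from adversarial to random noise. For every fixed $d\ge\mathrm{poly}(1/\epsilon)$ and small $\epsilon$, the capacity of the depolarizing channel for alternating simulation is therefore strictly smaller than its one-way quantum capacity.

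The converse also covers entanglement-assisted alternating simulations over a classical channel with $d^2$ letters, which is the teleportation-based setting. Indeed, superdense coding over the depolarizing channel implements the classical channel that randomizes each letter with probability $\epsilon$.

Two cases remain outside the proof. It does not treat alphabets smaller than a fixed power of $1/\epsilon$, such as qubits. It also uses entanglement in the input of $\Pi_{n,d}$, and so leaves open the optimal rate for protocols whose inputs are unentangled.
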